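\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\F{{\mathbf F}}
\def\PP{{\mathbf P}}
\def\OO{\mathcal O}
\def\II{\mathcal I}
\def\m{\mathfrak m}
\def\p{\mathfrak p}
\def\Kb{\overline K}
\def\St{\widetilde S}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{A Freiman Theorem for field extensions of prime degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be an extension of prime degree $p$ of a perfect field $K$, for instance
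$\F_{q^p}/\F_q$. We determine the structure of the $K$-subspaces $S$ of $F$, of
sufficiently large dimension, such that $\dim S^2\leq 2.14\dim S$ and
$\dim S+\dim S^2\leq p$. Up to a multiplicative constant, such a space is obtained
by evaluating a subspace of a Riemann-Roch space at a place of degree $p$. The
codimension of this subspace and the genus of the function field add up to at most
$\dim S^2-2\dim S+1$, which is best possible.
\end{abstract}

\section{Introduction}

Given a field extension $F/K$ and two $K$-subspaces $S,T$ of $F$, write $ST$ for the
span of the products $st$ with $s\in S$, $t\in T$. Several theorems on sumsets remain
true when cardinalities of sumsets are replaced by dimensions of such products. The
prototype is the version of Kneser's Theorem proved by Hou, Leung and Xiang
\cite{HLX}. When $[F:K]$ is a prime $p$, it gives the Cauchy-Davenport inequality
$\dim ST\geq\min(p,\dim S+\dim T-1)$. The corresponding inverse problem asks for the
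structure of the spaces $S$ such that
\begin{equation}\label{eq:gamma}
\dim S^2=2\dim S-1+\gamma
\end{equation}
with $\gamma$ small.

For finite fields, the case $\gamma=0$ was solved by Bachoc, Serra and Z\'emor
\cite{BSZ}: if $\dim S^2\leq p-2$, then $S$ has a basis in geometric progression.
This is the analogue of Vosper's Theorem. Larger values of $\gamma$ were then studied
in transcendental extensions, which correspond to sets of integers rather than to
sets of residues modulo $p$. In that setting Bachoc, Couvreur and Z\'emor \cite{BCZ}
solved the case $\gamma=1$ and conjectured an analogue of Freiman's $3k-4$ Theorem,
in which Riemann-Roch spaces replace arithmetic progressions. After work of Wessel
\cite{Wessel}, this conjecture was proved by Couvreur and Z\'emor \cite{CZ}. There
are also results for MDS codes in the algebra $K^n$, due to Mirandola and Z\'emor
\cite{MZ} for $\gamma=0$ and to Couvreur, Tan{\i}\c{s}al{\i} and Z\'emor \cite{CTZ}
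for $\gamma=1$. They are close to the theory of Castelnuovo and of Eisenbud and Harris
on points in uniform position \cite{Harris}.

These results do not apply to a finite field. Such a field has no non-trivial
valuation, and its subspaces need not become MDS codes when scalars are extended. To
our knowledge, no structure theorem for $\gamma\geq1$ has been published in this
setting. For subsets of $\Z/p\Z$, by contrast, Freiman \cite{Freiman} showed long ago
that a set $A$ with $|A+A|\leq 2.4|A|-3$ and $|A|<p/35$ lies in a progression of length
$|A+A|-|A|+1$. Candela, Gonz\'alez-S\'anchez and Grynkiewicz \cite{CGG} treat much
denser sets, with a doubling constant of about $2.136$. Both proofs use Fourier
analysis, which is not available for subspaces.

In this paper we prove a theorem of this kind in every extension of prime degree of a
perfect field. We show that if $k=\dim S$ is large, $\gamma\leq(1/7-\varepsilon)k$ and
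$k+\dim S^2\leq p$, then $S$ comes from a subspace of codimension $t$ in a Riemann-Roch
space of a function field of genus $g$, with $g+t\leq\gamma$. The conclusion is
exactly the one conjectured in \cite{BCZ} for function fields, and $k$ may be as large
as $0.31p$. The range of $\gamma$ falls short of the range $\gamma\leq k-3$ of the
$3k-4$ Theorem, and we do not expect the constant $1/7$ to be optimal.

The main task is to construct a curve from $S$. We find it in the intersection of the
quadrics that express the multiplicative relations of $S$, by counting local equations.
The key step uses a matrix square root of a quadratic form to show that certain
equations are redundant.

Section~\ref{sec:examples} gives examples, and Section~\ref{sec:statement} recalls two
known results and states the main one, Theorem~\ref{thm:main}.
Section~\ref{sec:hull} introduces the intersection of quadrics attached to $S$.
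Section~\ref{sec:smooth} proves a criterion for it to be smooth and of positive
dimension at a point. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, and
Section~\ref{sec:finite} draws two consequences for finite fields.

\section{Motivating examples}\label{sec:examples}

Throughout the paper $K$ is a perfect field and $F/K$ is an extension of prime degree
$p$. As in \cite{BCZ}, the integer $\gamma$ in \eqref{eq:gamma} is called the
\emph{combinatorial genus} of $S$. It does not change when $S$ is multiplied by an
element of $F^\times$, so we may assume $1\in S$. A \emph{function field} is a
function field in one variable whose field of constants is $K$. We refer to
\cite{Stichtenoth} for places, divisors and Riemann-Roch spaces $L(D)$.

Let $M$ be a function field of genus $g$ with a place $\p$ whose residue field is $F$.
Let $D$ be a divisor whose support avoids $\p$ and such that $2g+1\leq\deg D<p/2$.
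Since $2D-\p$ has negative degree, evaluation at $\p$ is injective on $L(2D)$. By a
theorem of Mumford \cite[Theorem 6]{Mumford} we have $L(D)^2=L(2D)$. The Riemann-Roch
Theorem now shows that the image of $L(D)$ in $F$ has combinatorial genus $g$. When
$M=K(x)$, these images have bases in geometric progression.

A subspace of codimension $t$ in such an image has combinatorial genus at most $g+2t$.
It can be smaller: if $a\in F\setminus K$, $t\leq k-2$ and $2(k+t-1)<p$, then the span
of $1,a^{t+1},a^{t+2},\ldots,a^{t+k-1}$ has combinatorial genus $t$.

All these spaces are obtained by evaluating functions, which suggests the following
definition.

\begin{defn}\label{def:lifting}
Let $S$ be a $K$-subspace of $F$ containing $1$. A \emph{lifting} of $S$ consists of a
function field $M$, a place $\p$ of $M$ with residue field $F$, and a $K$-subspace
$\St$ of the valuation ring of $\p$, such that $1\in\St$, $M=K(\St)$, and evaluation at
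$\p$ maps $\St$ bijectively onto $S$ and $\St^2$ bijectively onto $S^2$.
\end{defn}

\section{Addition theorems and statement of the main theorem}\label{sec:statement}

We shall use two results on products of spaces.

\begin{thm}[\cite{HLX}]\label{thm:kneser}
Let $L/K$ be a finite separable extension and let $U,V$ be non-zero $K$-subspaces of
$L$. Then $\dim UV\geq\dim U+\dim V-[L_0:K]$, where $L_0$ is the field
$\{x\in L~|~xUV\subseteq UV\}$.
\end{thm}

\begin{thm}[{\cite[Theorem 1]{CZ}}]\label{thm:CZ}
Let $M$ be an extension of the perfect field $K$ in which $K$ is algebraically closed.
Let $V$ be a $K$-subspace of $M$ of finite dimension $k$, with $1\in V$ and $M=K(V)$.
Suppose that $\dim V^2=2k-1+\gamma$ with $0\leq\gamma\leq k-3$. Then $M$ has
transcendence degree $1$ and genus $g\leq\gamma$, and $V$ has codimension at most
$\gamma-g$ in a Riemann-Roch space of $M$.
\end{thm}

Theorem~\ref{thm:kneser} shows that a non-zero space $S\subseteq F$ with $S^2\neq F$ has
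$\gamma\geq0$. Our main result is the following.

\begin{thm}\label{thm:main}
For every $\varepsilon>0$ there is an integer $k_0$ with the following property. Let $K$
be a perfect field and $F/K$ an extension of prime degree $p$. Let $S\subseteq F$,
$1\in S$, be a $K$-subspace of dimension $k\geq k_0$ and combinatorial genus $\gamma$.
Suppose that
$$\gamma\leq\Bigl(\frac17-\varepsilon\Bigr)k\qquad\text{and}\qquad k+\dim S^2\leq p.$$
Then $S$ has a lifting $(M,\p,\St)$. Moreover,
\begin{itemize}
\item the genus $g$ of $M$ satisfies $g\leq\gamma$;
\item $\St$ has codimension at most $\gamma-g$ in a space $L(D)$, where $D$ is a divisor
of degree at most $k-1+\gamma$ whose support avoids $\p$.
\end{itemize}
\end{thm}

The integer $k_0$ depends neither on $K$ nor on $p$. It is effective, but we have not
tried to make it small. Since $2+1/7>2.14$, the theorem covers the range stated in the
abstract. Note also that $2\deg D<p$, so that $L(D)$ and $L(2D)$ embed in $F$.

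\section{The quadratic hull}\label{sec:hull}

\subsection{Splitting the field}

Let $S\subseteq F$ contain $1$ and have dimension $k\geq2$, and set $w=\dim S^2$. Let
$\Kb$ be an algebraic closure of $K$ and let $\Gamma$ be the set of the $p$ embeddings
of $F$ into $\Kb$ over $K$. Then $F\otimes_K\Kb$ is the algebra $\Kb^\Gamma$ of
functions on $\Gamma$. It contains the spaces
$$A=S\otimes_K\Kb\qquad\text{and}\qquad W=A^2=S^2\otimes_K\Kb,$$
of dimensions $k$ and $w$. Since $1\in A$, we have $A\subseteq W$.

For a subspace $V$ of $\Kb^\Gamma$ and a subset $P$ of $\Gamma$, we denote by $V(-P)$
the space of the functions of $V$ that vanish on $P$. We say that $P$ is
\emph{independent} if the restriction map $A\to\Kb^P$ is onto.

Let $\PP$ be the projective space of dimension $k-1$ over $K$ whose space of linear
forms is $S$. The \emph{quadratic hull} of $S$ is the closed subscheme $H$ of $\PP$
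defined by the quadratic forms in the kernel of $\Sym^2S\to S^2$. The terminology is
that of Randriambololona \cite{Ran}. Over $\Kb$, let
$$\pi:\Sym A\longrightarrow\Kb^\Gamma$$
be the algebra homomorphism that extends the inclusion of $A$. Then $H$ is defined by
$$I=\ker\pi\cap\Sym^2A.$$

We write $e$ for the element $1$ of $S$ when it is viewed as a linear form. Every
$q\in\Gamma$ defines a point $a\mapsto a(q)$ of $H(\Kb)$, at which $e\neq0$. These $p$
points are distinct because $S$ generates the algebra $F$, and we identify $\Gamma$ with
them. Thus $\Gamma$ spans $\PP$, and it forms a single closed point of the $K$-scheme $H$,
with residue field $F$.

\subsection{Changing the base field}\label{sec:special}

Say that $K$ is \emph{$p$-special} if the degree of every finite extension of $K$ is a
power of $p$. In this case $K$ is infinite, and $F/K$ is cyclic because an open subgroup
of index $p$ in a pro-$p$ group is normal.

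For an arbitrary perfect field $K$, let $K'$ be the fixed field of a Sylow pro-$p$
subgroup of $\mathrm{Gal}(\Kb/K)$. It is perfect and $p$-special. Its finite
subextensions have degree prime to $p$ over $K$, so $F\otimes_KK'$ is a field. Replacing
$K,F,S$ by $K'$, $F\otimes_KK'$, $S\otimes_KK'$ changes neither $\Gamma$, nor $A$, nor
the scheme $H_{\Kb}$. We may therefore assume that $K$ is $p$-special when we prove a
statement about these three objects.

\subsection{Curves in the hull}

The next lemma uses valuations in the manner of \cite{BCZ}, but at a place that is not
rational.

\begin{lemma}\label{lem:curves}
Suppose that $w<p$ and $\gamma<k/2-1$. If an irreducible curve $Y\subseteq H_{\Kb}$
contains one point of $\Gamma$, then it contains all of $\Gamma$.
\end{lemma}

\begin{proof}
Assume that $K$ is $p$-special. The union of the Galois conjugates of $Y$ defines an
integral projective curve $X\subseteq H$ over $K$, which contains $\Gamma$. It is enough
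to show that $Y$ is its only conjugate, so we suppose that it is not.

Let $V$ be the space of the functions $s/e$ on $X$, for $s\in S$. Evaluation at $\Gamma$
shows that $\dim V=k$, and the inclusion $X\subseteq H$ shows that $\dim V^2\leq w$.

A $K$-rational point of $X$ lies on all the conjugates of $Y$, so there are finitely many
such points. As $K$ is infinite, some non-zero linear form $s\in S$ vanishes at none of
them. Let $z$ be a closed point of $X$ on the hyperplane $s=0$; it is not $K$-rational.
Choose a place of $K(X)$ centred at $z$, with valuation $v$, local parameter $t$ and
residue field $L$. For $i\in\Z$, let $V_i\subseteq L$ be the space of the residues of the
functions $f/t^i$, where $f\in V$ and $v(f)\geq i$. Define $(V^2)_i$ in the same way. Then
$$\sum_i\dim V_i=k,\qquad\sum_i\dim(V^2)_i\leq w,\qquad V_iV_j\subseteq(V^2)_{i+j}.$$
Let $i_1<\cdots<i_r$ be the indices for which $V_i\neq0$. The space $V_{i_1}$ is spanned
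by homogeneous coordinates of $z$, so $\dim V_{i_1}\geq2$. Since $s$ vanishes at $z$, we
have $v(s/e)>i_1$, so $r\geq2$.

A non-zero product $V_iV_j$ has dimension at most $w<p$. The field that stabilises it
therefore has degree less than $p$ over $K$, and must be $K$. By
Theorem~\ref{thm:kneser}, $\dim V_iV_j\geq\dim V_i+\dim V_j-1$. Let $m=\dim V_{i_h}\geq2$
be the largest of the dimensions of the $V_i$. The integers
$$i_1+i_j\ \ (j<h),\qquad i_j+i_h\ \ (1\leq j\leq r),\qquad i_r+i_j\ \ (j>h)$$
are distinct. The first and third families together contribute at least $k-m$ to
$\dim V^2$, and the second contributes at least $k+r(m-1)$. Hence
$$\gamma\geq(r-1)(m-1)=\frac{rm}2-1+\frac{(r-2)(m-2)}2\geq\frac k2-1,$$
contrary to the hypothesis.
\end{proof}

\section{Finding a smooth point of the hull}\label{sec:smooth}

In this section we work over $\Kb$ and make no use of the Galois action. We fix an
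independent set $P\subseteq\Gamma$ and a non-zero function $\ell\in A(-P)$, and we set
\begin{equation}\label{eq:parameters}
d=k-|P|,\qquad\kappa=\dim\{f\in W~|~\ell f=0\},\qquad\delta=\gamma+d-1+\kappa.
\end{equation}

\begin{prop}\label{prop:smooth}
If $|P|>7\delta+5\kappa$, then $H_{\Kb}$ is smooth and of positive dimension at some point
of $P$.
\end{prop}

The proof takes up the rest of the section. Products of elements of $A$ will be taken in
$\Sym A$, and we write $\pi$ whenever the product of functions is meant.

Choose functions $u_j\in A$, for $j\in P$, such that $u_j(j)=1$ and $u_j$ vanishes on
$P\setminus\{j\}$. Together with a basis $v_1,\ldots,v_d$ of $A(-P)$, they form a basis
of $A$. Consider the quotient space
$$E=W(-P)/\pi(\ell A).$$
Since $A\subseteq W$, we have $\dim W(-P)=w-|P|$ and $\dim\pi(\ell A)\geq k-\kappa$.
Therefore
\begin{equation}\label{eq:E}
\dim E\leq(2k-1+\gamma)-(k-d)-(k-\kappa)=\delta.
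\end{equation}

\subsection{Negligible relations}

For $q\in P$, let $\OO_q$ be the local ring of $\PP_{\Kb}$ at $q$ and $\m_q$ its maximal
ideal. Let $\II_q$ be the ideal of $\OO_q$ generated by the functions $Q/e^2$, $Q\in I$.

\begin{defn}
A relation $Q\in I$ is \emph{negligible at $q$} if $Q/e^2\in\m_q\II_q$.
\end{defn}

The relations that are negligible at $q$ form a subspace of $I$. For $T\subseteq P$ we set
$$I_T=I\cap\bigl(\Sym^2A(-T)+\ell A\bigr).$$

\begin{lemma}\label{lem:nakayama}
Let $q\in P$. If every element of $I_{\{q\}}$ is negligible at $q$, then $H_{\Kb}$ is
smooth and of positive dimension at $q$.
\end{lemma}

\begin{proof}
Let $I'$ be a complement of $I_{\{q\}}$ in $I$. By Nakayama's Lemma, $I'$ generates
$\II_q$. We have $A=\Kb e\oplus A(-q)$ and every $Q\in I$ vanishes at $q$, so there is a
unique expression $Q=eh+y$ with $h\in A(-q)$ and $y\in\Sym^2A(-q)$. The class of $h/e$ in
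$\m_q/\m_q^2$ is the differential of $Q/e^2$. If $h\in\Kb\ell$ then $Q\in I_{\{q\}}$.
Hence $Q\mapsto h$ induces an injection of $I'$ into $A(-q)/\Kb\ell$, a space of dimension
$k-2$. Thus $\II_q$ is generated by at most $k-2$ functions with independent
differentials, in a regular local ring of dimension $k-1$.
\end{proof}

\subsection{Square roots of quadratic forms}

We now come to the key lemma. It uses the classical matrix factorisations of a quadratic
form, which come from its Clifford algebra \cite{BEH}. Linear forms with non-commutative
coefficients have recently been applied to a related problem, the Eisenbud-Green-Harris
conjecture, in \cite{OpenAI}.

\begin{lemma}\label{lem:clifford}
Let $T\subseteq P$ satisfy $|T|>\delta+\kappa$. Then every $Q\in I_T$ is negligible at
some point of $T$.
\end{lemma}

\begin{proof}
Write $Q=y-\ell a$, with $a\in A$ and $y=f_1g_1+\cdots+f_rg_r$, where
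$f_i,g_i\in A(-T)$. Let $X_0$ be the zero matrix of size $1$, and define
$$X_i=\begin{pmatrix}X_{i-1}&f_i\,\mathrm{Id}\\ g_i\,\mathrm{Id}&-X_{i-1}\end{pmatrix}.$$
By induction $X_i^2=(f_1g_1+\cdots+f_ig_i)\mathrm{Id}$. So $X=X_r$ is a square matrix of
size $N=2^r$, with entries in $A(-T)$, such that $X^2=y\,\mathrm{Id}$. For any column
vectors $b,b'\in A^N$ we obtain the following identity in $(\Sym^3A)^N$:
\begin{equation}\label{eq:syzygy}
Qb=X(Xb-\ell b')-\ell(ab-Xb').
\end{equation}
We shall choose $b$ and $b'$ so that both brackets have their entries in $I$.

Let $U$ be the span of the $u_j$, $j\in T$. The functions of $U$ vanish on $P\setminus T$
and the entries of $X$ vanish on $T$, so $\pi(Xb)\in W(-P)^N$ for every $b\in U^N$. Let
$U_1$ be the kernel of the resulting linear map $U^N\to E^N$. By \eqref{eq:E},
$$\dim U_1\geq(|T|-\delta)N>\kappa N.$$
By the definition of $E$, there is a linear map $b\mapsto b'$ from $U_1$ to $A^N$ such that
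$\pi(Xb-\ell b')=0$. Applying $\pi$ to \eqref{eq:syzygy} and using $\pi(Q)=0$, we find
that the entries of $\pi(ab-Xb')$ are functions of $W$ annihilated by $\ell$. The linear
map $b\mapsto\pi(ab-Xb')$ therefore sends $U_1$ to a space of dimension $\kappa N$, and
some non-zero $b\in U_1$ lies in its kernel.

For this $b$, both brackets in \eqref{eq:syzygy} belong to $I^N$. Some entry $b_i$ of $b$
is a non-zero element of $U$, so $b_i(q)\neq0$ for some $q\in T$. The form $\ell$ and the
entries of $X$ vanish at $q$. Dividing the $i$-th coordinate of \eqref{eq:syzygy} by $e^3$
therefore gives $(Q/e^2)(b_i/e)\in\m_q\II_q$. Since $b_i/e$ is a unit of $\OO_q$, the
relation $Q$ is negligible at $q$.
\end{proof}

\subsection{Relations with few variables}

Call a monomial of degree $2$ in the $u_j$ and the $v_i$ \emph{admissible} if it is not
one of the squares $u_j^2$. For $y\in\Sym^2A$ and $j\in P$, the value of $\pi(y)$ at $j$ is
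the coefficient of $u_j^2$ in $y$. Hence $\pi(y)$ vanishes on $P$ exactly when $y$ is a
combination of admissible monomials.

In particular, we can choose a set $\mathcal B$ of admissible monomials whose images form
a basis of $E$. Let $P_0$ be the set of the $j\in P$ such that $u_j$ divides a member of
$\mathcal B$. By \eqref{eq:E} we have $|P_0|\leq2\delta$. For every admissible monomial
$\mu$, choose a relation
$$Q_\mu=\mu-\beta_\mu-\ell a_\mu\in I,$$
with $\beta_\mu$ in the span of $\mathcal B$ and $a_\mu\in A$.

\begin{lemma}\label{lem:generators}
Let $q\in P\setminus P_0$. Then $I_{\{q\}}$ is spanned by $I\cap\ell A$ and by the
relations $Q_\mu$ for which $u_q$ does not divide $\mu$.
\end{lemma}

\begin{proof}
These relations belong to $I_{\{q\}}$ because $q\notin P_0$. Conversely, let
$Q=y-\ell a\in I$ with $y\in\Sym^2A(-q)$. The function $\pi(y)=\pi(\ell a)$ vanishes on
$P$, so $y=\sum c_\mu\mu$, the sum being over admissible monomials not divisible by $u_q$.
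Then $Q-\sum c_\mu Q_\mu$ is an element of $I$ of the form $\beta+\ell a'$, with $\beta$ in
the span of $\mathcal B$. The image of $\beta$ in $E$ is zero, so $\beta=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
Suppose that the conclusion fails. By Lemmas~\ref{lem:nakayama} and~\ref{lem:generators},
for every $q\in P\setminus P_0$ there is a relation
$$Q_q=y_q-\ell a_q\in I$$
that is not negligible at $q$, and such that $y_q$ involves only those $u_j$ whose index
lies in $P_0\cup J_q$, for some set $J_q\subseteq P\setminus(P_0\cup\{q\})$ with
$|J_q|\leq2$.

Form a graph on $P\setminus P_0$ by joining every $q$ to the elements of $J_q$. A subgraph
with $n$ vertices has at most $2n$ edges, and so has a vertex of degree at most $4$. It
follows by induction that the graph can be properly coloured with five colours. The
largest colour class $T$ satisfies
$$|T|\geq\frac{|P|-2\delta}5>\delta+\kappa.$$
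For $q\in T$ the set $P_0\cup J_q$ is disjoint from $T$, so $Q_q\in I_T$. Thus, for every
$q\in T$, the relations of $I_T$ that are negligible at $q$ form a proper subspace of
$I_T$. As $\Kb$ is infinite, these finitely many subspaces do not cover $I_T$. This
contradicts Lemma~\ref{lem:clifford}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Overview}

To apply Proposition~\ref{prop:smooth} we need $P$ and $\ell$ for which $d$ and $\kappa$
are small. If $A$ and $W$ were MDS codes, we could take $d=1$ and $\kappa=0$. In general,
a function that vanishes on $P$ may have many other zeros and annihilate a large part of
$W$. We shall prove the following statement.

\begin{prop}\label{prop:ell}
For every $\eta\in(0,1)$ there is an integer $k_1$ with the following property. If
$k\geq k_1$, $\gamma<k/2-1$ and $k+w\leq p$, then there are an independent set $P$ and a
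non-zero function $\ell\in A(-P)$ whose parameters \eqref{eq:parameters} satisfy
$d\leq\eta k$ and $\kappa\leq\eta k$.
\end{prop}

To prove it we assume that $K$ is $p$-special, as Section~\ref{sec:special} allows. Set
$$d=\lfloor\eta k\rfloor,\qquad R=\lceil36/\eta^2\rceil,\qquad C=6\cdot2^R/\eta.$$
We take $k$ large enough that $d\geq\eta k/2$ and $k>R$, and we note that $w\leq3k$. We
shall construct an independent set $P$ with $k-d$ elements. We denote by $Z$ the set of the
common zeros of $A(-P)$ in $\Gamma$. Since $\Kb$ is infinite, we can then choose
$\ell\in A(-P)$ whose set of zeros is exactly $Z$. The number $\kappa$ is the dimension of
the space of the functions of $W$ that are supported on $Z$.

Section~\ref{sec:progressions} bounds $\kappa$ in terms of $Z$.
Sections~\ref{sec:dense} and~\ref{sec:sparse} construct $P$ when $p\leq Ck$ and when
$p>Ck$ respectively. Section~\ref{sec:end} deduces the theorem.

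\subsection{Progressions of embeddings}\label{sec:progressions}

View $F$ as a subfield of $\Kb$ and let $\sigma$ generate $\mathrm{Gal}(F/K)$. The map
$i\mapsto\sigma^i$ identifies $\Z/p\Z$ with $\Gamma$. The first part of the next lemma is
classical, and underlies the construction of Gabidulin codes \cite{Gabidulin}.

\begin{lemma}\label{lem:AP}
Let $V$ be a $K$-subspace of $F$ of dimension $r$, and let $J\subseteq\Z/p\Z$ be an
arithmetic progression with $r$ elements. Then the restriction map
$V\otimes_K\Kb\to\Kb^J$ is bijective. Consequently, $\kappa\leq|Z\cap J|$ for every
progression $J$ with $w$ elements, and $\kappa\leq w|Z|/p$.
\end{lemma}

\begin{proof}
After changing the generator $\sigma$, we may assume that $J$ has difference $1$. The
restrictions $\varphi_i$ of the $\sigma^i$ to $V$ span the $r$-dimensional $F$-vector space
$\mathrm{Hom}_K(V,F)$. Let $j\geq0$ be the least integer such that $\varphi_j$ lies in the
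span of $\varphi_0,\ldots,\varphi_{j-1}$. Applying $\sigma$ repeatedly shows that all the
$\varphi_i$ lie in this span, so $j=r$. Applying $\sigma$ again, we see that any $r$
consecutive $\varphi_i$ are independent. This proves the first claim.

For $V=S^2$, it shows that a function of $W$ supported on $Z$ is determined by its values
on $Z\cap J$. The last inequality follows by averaging over the $p$ translates of $J$.
\end{proof}

\subsection{The case $p\leq Ck$}\label{sec:dense}

Choose an integer $n$, depending only on $\eta$, such that $3(1-\eta/2)^n\leq\eta$. The
following lemma is the usual rectification of small sets by Dirichlet's box principle
(see \cite{BLR}).

\begin{lemma}\label{lem:girth}
Let $B=\lceil4C\rceil$. If $k>B^n$ and $p\leq Ck$, then every subset of $\Gamma$ with at
most $n$ elements is independent.
\end{lemma}

\begin{proof}
Let $x_1,\ldots,x_n\in\Z/p\Z$. Divide $(\mathbf R/\Z)^n$ into $B^n<p$ boxes of side $1/B$.
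Two of the $p$ points $(ax_1/p,\ldots,ax_n/p)$, $a\in\Z/p\Z$, lie in the same box. Taking
their difference, we find $a\neq0$ such that every $ax_i$ has a representative in
$[-p/B,p/B]$. The $x_i$ therefore lie in a progression with at most
$2p/B+1\leq k/2+1\leq k$ elements, and Lemma~\ref{lem:AP} applies with $V=S$.
\end{proof}

By Lemma~\ref{lem:AP}, the space $A$ has a basis $u_1,\ldots,u_k$ dual to the evaluations
at $1,\ldots,k$. The progression $J=\{k+1,\ldots,k+w\}$ is disjoint from $\{1,\ldots,k\}$
because $k+w\leq p$. For $q\in J$ and $a\in A$ we have
$$a(q)=\sum_{j=1}^ku_j(q)a(j).$$
By Lemma~\ref{lem:girth}, at least $n$ of the coefficients $u_j(q)$ are non-zero.

Choose a $d$-element subset $\Delta$ of $\{1,\ldots,k\}$ uniformly at random, and let
$P=\{1,\ldots,k\}\setminus\Delta$. The space $A(-P)$ is spanned by the $u_j$ with
$j\in\Delta$. A given $q\in J$ therefore belongs to $Z$ with probability at most
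$(1-d/k)^n\leq\eta/3$. For some choice of $\Delta$ we obtain
$$\kappa\leq|Z\cap J|\leq w\eta/3\leq\eta k.$$

\subsection{The case $p>Ck$}\label{sec:sparse}

We choose the points of $P$ one at a time. Suppose that $i<k-d$ independent points have
been chosen. Let $A_i$ be the space of the functions of $A$ that vanish at these points,
and let $Z_i$ be its set of common zeros in $\Gamma$. Thus $A_0=A$ and $Z_0$ is empty.

Partition $\Gamma\setminus Z_i$ into classes according to the hyperplane $A_i(-q)$ of
$A_i$. These hyperplanes have zero intersection, so there are at least $\dim A_i=k-i$
classes. Let $Y_i$ be a smallest class and choose the next point in $Y_i$. Then
$$Z_{i+1}=Z_i\cup Y_i\qquad\text{and}\qquad|Y_i|\leq\frac p{k-i}\leq\frac{2p}{\eta k}.$$
After $k-d$ steps we have an independent set $P$, and $Z$ is the union of the $Y_i$.

Let $\rho_i$ be the dimension of the restriction of $A$ to $Y_i$. A function
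$u\in A_i\setminus A_{i+1}$ vanishes on $Z_i$ and has no zero in $Y_i$. Its products with
the functions of $A$ lie in $W(-Z_i)$, and they restrict to a space of dimension $\rho_i$
on $Y_i$. Hence $\dim W(-Z_i)-\dim W(-Z_{i+1})\geq\rho_i$, and
$$\sum_i\rho_i\leq w\leq3k.$$
In particular, at most $3k/R$ indices satisfy $\rho_i>R$.

Suppose now that $\rho_i\leq R$. The points of $Y_i$ span a linear subspace $\Lambda$ of
$\PP_{\Kb}$ of dimension $\rho_i-1<k-1$, and $\Lambda$ does not contain $\Gamma$. By
Lemma~\ref{lem:curves}, no curve in $H_{\Kb}\cap\Lambda$ meets $\Gamma$. The points of
$Y_i$ are therefore isolated in $H_{\Kb}\cap\Lambda$. They remain isolated in the
intersection of $\Lambda$ with $\rho_i-1$ general quadrics of $I$, so B\'ezout's inequality
\cite[Example 12.3.1]{Fulton} gives $|Y_i|\leq2^{\rho_i-1}\leq2^R$.

Adding the contributions of the two kinds of indices, we get
$$|Z|\leq2^Rk+\frac{3k}R\cdot\frac{2p}{\eta k}\leq\frac{\eta p}6+\frac{\eta p}6.$$
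Lemma~\ref{lem:AP} gives $\kappa\leq w|Z|/p\leq\eta k$. This completes the proof of
Proposition~\ref{prop:ell}.

\subsection{Constructing the function field}\label{sec:end}

We return to an arbitrary perfect field $K$ and to the hypotheses of
Theorem~\ref{thm:main}. Since $w<p$ we have $\gamma\geq0$, and we may assume
$\varepsilon\leq1/7$. For $k$ large we have $\gamma<k/2-1$ and $\gamma\leq k-3$. Apply
Proposition~\ref{prop:ell} with $\eta=\varepsilon/3$. Then
$$7\delta+5\kappa+d=7\gamma+8d+12\kappa-7\leq(1-7\varepsilon)k+\frac{20}3\varepsilon k<k,$$
that is, $|P|>7\delta+5\kappa$. By Proposition~\ref{prop:smooth}, the scheme $H_{\Kb}$ is
smooth and of positive dimension at some point $q\in\Gamma$. As $H$ is defined over $K$,
the same holds at every point of $\Gamma$.

Let $X$ be the unique irreducible component of $H_{\Kb}$ through $q$, with its reduced
structure. It contains an irreducible curve through $q$, so by Lemma~\ref{lem:curves} it
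contains $\Gamma$. It is therefore the only component that meets $\Gamma$, and it is stable
under $\mathrm{Gal}(\Kb/K)$. Since $K$ is perfect, $X$ is a geometrically integral variety
defined over $K$, and it is smooth at the closed point $\Gamma$. In particular $K$ is
algebraically closed in the field $M=K(X)$.

Let $\St\subseteq M$ be the space of the functions $s/e$, $s\in S$. It contains $1$ and
generates $M$. Evaluation at $\Gamma$ sends $s/e$ to $s$, so it maps $\St$ bijectively onto
$S$, and it maps $\St^2$ onto $S^2$. As $X\subseteq H$, we also have $\dim\St^2\leq w$, so
the latter map is bijective too.

Theorem~\ref{thm:CZ} now applies to $\St$. It shows that $X$ is a curve, that $M$ has genus
$g\leq\gamma$, and that $\St$ has codimension at most $\gamma-g$ in a space $L(D)$. The
smooth closed point $\Gamma$ is a place $\p$ of $M$ with residue field $F$, so $(M,\p,\St)$
is a lifting of $S$. We may take for $D$ the smallest divisor such that
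$\St\subseteq L(D)$. Its support avoids $\p$, because $1\in\St$ and the functions of $\St$
are regular at $\p$. Finally, Riemann's inequality gives
$$\deg D\leq\dim L(D)+g-1\leq k-1+\gamma.$$
This proves Theorem~\ref{thm:main}.\qed

\begin{rema}
The lifting is unique up to isomorphism. Indeed, any lifting maps the curve of its function
field birationally onto a curve in $H$ through $\Gamma$, and $X$ is the only such curve.
The genus $g$ is thus an invariant of $S$, and so is the least codimension $t$ of $\St$ in
a Riemann-Roch space. The examples of Section~\ref{sec:examples} then show that the bound
$g+t\leq\gamma$ is attained, both with $t=0$ and with $g=0$.
\end{rema}

\section{Further description over finite fields}\label{sec:finite}

When $K$ is finite, the lower bound on the dimension can be removed at the cost of a
smaller constant.

\begin{cor}
There is an absolute constant $c>0$ with the following property. Let $p$ be a prime and let
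$S\subseteq\F_{q^p}$, $1\in S$, be an $\F_q$-subspace of dimension $k\geq2$ and
combinatorial genus $\gamma\leq ck$. If $k+\dim S^2\leq p$, then the conclusion of
Theorem~\ref{thm:main} holds.
\end{cor}

\begin{proof}
Let $k_0$ correspond to $\varepsilon=1/56$ and set $c=\min(1/8,1/k_0)$. If $k\geq k_0$,
Theorem~\ref{thm:main} applies. Otherwise $\gamma=0$. As $\dim S^2\leq p-2$, the space $S$
then has a basis $b,ba,\ldots,ba^{k-1}$ by \cite[Theorem 3]{BSZ}. Since $1\in S$, we have
$b=1/h(a)$ for a polynomial $h$ of degree less than $k$. Take $M=\F_q(x)$, let $\p$ be the
place defined by the minimal polynomial of $a$, and let $\St=L((k-1)P_\infty+(h))$, where
$P_\infty$ is the place at infinity.
\end{proof}

For $\gamma=1$ we obtain, in large dimension, the finite field version of the main theorem
of \cite{BCZ}.

\begin{cor}
Let $p$ be a prime and let $S\subseteq\F_{q^p}$, $1\in S$, be an $\F_q$-subspace of
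sufficiently large dimension $k\leq p/3$, such that $\dim S^2=2k$. Then either
\begin{itemize}
\item $S$ is obtained by evaluating a space $L(D)$, with $\deg D=k$, at a place of degree
$p$ of a function field of genus $1$; or
\item $S$ is a hyperplane of a space that has a basis in geometric progression.
\end{itemize}
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} with $\gamma=1$. If $g=1$ then $\St=L(D)$, and $\deg D=k$ by
the Riemann-Roch Theorem. If $g=0$ then $M$ is rational, because the base field is finite,
so $L(D)$ has a basis in geometric progression. It embeds in $\F_{q^p}$, and the
codimension of $\St$ in it is at most $1$. This codimension is not $0$, since $\gamma\neq0$.
\end{proof}

We leave open whether the constant $1/7$ in Theorem~\ref{thm:main} can be replaced by $1$,
as Theorem~\ref{thm:CZ} suggests. Lemma~\ref{lem:clifford} needs only slightly more than
$\gamma$ points. The factor $7$ is lost in the proof of Proposition~\ref{prop:smooth}, where
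relations attached to different points are combined into one.

\begin{thebibliography}{99}

\bibitem{BCZ} C.~Bachoc, A.~Couvreur and G.~Z\'emor.
Towards a function field version of Freiman's Theorem.
\emph{Algebraic Combinatorics} 1 (2018), 501--521.

\bibitem{BSZ} C.~Bachoc, O.~Serra and G.~Z\'emor.
An analogue of Vosper's Theorem for extension fields.
\emph{Math. Proc. Cambridge Philos. Soc.} 163 (2017), 423--452.

\bibitem{BLR} Y.~Bilu, V.~Lev and I.~Ruzsa.
Rectification principles in additive number theory.
\emph{Discrete Comput. Geom.} 19 (1998), 343--353.

\bibitem{BEH} R.-O.~Buchweitz, D.~Eisenbud and J.~Herzog.
Cohen-Macaulay modules on quadrics.
In \emph{Lecture Notes in Math.} 1273, Springer, 1987, 58--116.

\bibitem{CGG} P.~Candela, D.~Gonz\'alez-S\'anchez and D.~J.~Grynkiewicz.
On sets with small sumset and $m$-sum-free sets in $\Z/p\Z$. arXiv:1909.07967.

\bibitem{CTZ} A.~Couvreur, N.~Tan{\i}\c{s}al{\i} and G.~Z\'emor.
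Inverse theorems for MDS codes with small Schur squares. arXiv:2612.22790.

\bibitem{CZ} A.~Couvreur and G.~Z\'emor.
Freiman's $3k-4$ Theorem for function fields. arXiv:2408.00183.

\bibitem{Freiman} G.~A.~Freiman.
\emph{Foundations of a structural theory of set addition}.
Transl. Math. Monographs 37, Amer. Math. Soc., 1973.

\bibitem{Fulton} W.~Fulton. \emph{Intersection theory}. Second edition, Springer, 1998.

\bibitem{Gabidulin} E.~M.~Gabidulin.
Theory of codes with maximum rank distance.
\emph{Problems Inform. Transmission} 21 (1985), 1--12.

\bibitem{Harris} J.~Harris, with the collaboration of D.~Eisenbud.
\emph{Curves in projective space}. Presses de l'Universit\'e de Montr\'eal, 1982.

\bibitem{HLX} X.-D.~Hou, K.~H.~Leung and Q.~Xiang.
A generalization of an addition theorem of Kneser.
\emph{J. Number Theory} 97 (2002), 1--9.

\bibitem{MZ} D.~Mirandola and G.~Z\'emor.
Critical pairs for the product Singleton bound.
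\emph{IEEE Trans. Inform. Theory} 61 (2015), 4928--4937.

\bibitem{Mumford} D.~Mumford.
Varieties defined by quadratic equations.
In \emph{Questions on algebraic varieties}, Edizioni Cremonese, 1970, 29--100.

\bibitem{OpenAI} OpenAI.
Commuting division-coefficient forms and the Artinian Eisenbud--Green--Harris conjecture.
Preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{Ran} H.~Randriambololona.
The quadratic hull of a code and the geometric view on multiplication algorithms.
In \emph{Contemp. Math.} 770, Amer. Math. Soc., 2021.

\bibitem{Stichtenoth} H.~Stichtenoth.
\emph{Algebraic function fields and codes}. Second edition, Springer, 2009.

\bibitem{Wessel} M.~Wessel.
On Freiman's Theorem in a function field setting. arXiv:2405.10724.

\end{thebibliography}

\end{document}
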